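# Solid-on-Solid Model for Adsorption on Self-Affine Substrates: Exact Asymptotic Isotherms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat rigorously the complete wetting of a quenched rough substrate in the $d=2$ solid-on-solid model. The free energy is bounded on both sides in terms of its flat-wall value and of the mean height at which a Wulff profile rests on the boundary. For a self-affine boundary with roughness exponent $\zeta$, under a moment condition, this proves the predicted coverage exponent $\psi=\max\{1/3,\zeta/(2-\zeta)\}$ and also gives the amplitude of the isotherm. The amplitude is the flat one for $\zeta<1/2$, is strictly larger at $\zeta=1/2$, and has an explicit geometrical form for $\zeta>1/2$, where the approach to asymptotics is shown to be slow. Without the moment condition the prediction fails, and we find the exact range of $\psi$ compatible with a given $\zeta$.

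PACS numbers: 68.08.Bc, 68.35.Ct, 05.40.-a

## 1. Introduction

When a vapour approaches saturation near a wall that it wets, the coverage $\theta$ diverges as $h^{-\psi}$, where $h$ is the distance of the chemical potential from coexistence. In two dimensions, with a flat wall and rapidly decaying forces, thermal wandering of the interface gives $\psi=1/3$ [1]. On a self-affine wall this wandering competes with the filling of valleys. Kardar and Indekeu [2] predicted by scaling arguments that a roughness exponent $\zeta$ leads to

$$\psi_{\rm KI}=\max\Big\{\frac13,\ \frac{\zeta}{2-\zeta}\Big\}.\tag{1}$$

This was supported by replica calculations [3] and by the transfer matrix computations of Giugliarelli and Stella [4] for a solid-on-solid (SOS) model with $\zeta=1/4$, $1/2$ and $3/4$. In the last case convergence was unexpectedly slow.

Exact results have mostly concerned smooth walls. The flat case is governed by an Airy eigenvalue problem [5,6], and a wedge was recently treated by Dembo, Lubetzky and Zeitouni [7]. Mallein and Miłoś [8] showed that a quenched Brownian wall changes the persistence exponent of a walk at $h=0$.

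The picture of a film made of capillary menisci goes back to work on fractal substrates [9]. Closest to our approach is the paper of De Coninck, Dunlop and Huillet [10]. They observed numerically that an SOS film hangs from the peaks of a random substrate as a necklace of Wulff shapes, and they analysed this necklace for independent heights. We know of no proof of eq. (1), and of no determination of the amplitudes on self-affine walls.

Here we supply both for the model of Ref. [4], at every fixed positive temperature and with the van der Waals term included. We also show that $\zeta$, as defined there, does not by itself determine $\psi$.

Section 2 defines the model, states the results and separates the geometrical part of the free energy. Section 3 treats the flat substrate and compares rough ones with it. Self-affine boundaries are the subject of section 4, and section 5 lists what remains open.

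## 2. SOS Model, Main Results and Meniscus Representation

The boundary is a random integer function $S_x$, with $S_0=0$. Overbars denote disorder averages, and $\nabla f_x=f_{x+1}-f_x$. We assume throughout that the steps $\nabla S_x$ are stationary, that $|\nabla S_x|\le D$, and that $\overline{|S_x|}=o(|x|)$. In particular $\overline{S_x}=0$. Let $X_L=\max_{|x|\le L}|S_x|$. Sampling $S$ at the multiples of an integer $r$ gives

$$\overline{(X_L-Dr)_+}\le (2L/r)\,\overline{|S_r|},\tag{2}$$

so $\overline{X_L}=o(L)$.

As in Ref. [4], the substrate is called *self-affine* if

$$\overline{|S_x|}\asymp |x|^\zeta\qquad(|x|\to\infty,\quad 0<\zeta<1).\tag{3}$$

Here $\asymp$ means equality up to bounded factors, while $\sim$ will mean that the ratio tends to 1. We call the substrate *regular* if in addition $\overline{X_L^2}\le CL^{2\zeta}$. It has *scaling limit* $Y$ if the linearly interpolated profile $L^{-\zeta}S_{Lt}$ converges in law to $Y_t$, locally uniformly.

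The Mandelbrot profiles [11] used in Ref. [4], seen from a uniformly random origin, are regular with $\zeta=\ln m/\ln n$. Indeed, their increments are at most $C|x|^\zeta$ over any distance $x$, and equal $\pm m^k$ over each block of length $n^k$. They have a scaling limit along $L=n^k$, obtained by continuing the recursion to small scales.

A regular example for any $\zeta$ is the integer part of $\upsilon+\sum_{k\ge0}2^{k\zeta}[\cos(2^{-k}x+\varphi_k)-\cos\varphi_k]$, with $\upsilon\in[0,1)$ and the phases independent and uniform. The sum is bounded by $C|x|^\zeta$ and has variance $\asymp|x|^{2\zeta}$.

The interface has integer heights $Z_x=S_x+z_x$, with $z_x\ge1$ and $z_0=z_L=1$. Its Hamiltonian is

$$\mathcal H=\sum_{x=0}^{L-1}\Big[\frac\varepsilon2|\nabla Z_x|+\frac{c}{z_x^{\sigma-1}}+hz_x\Big],\qquad c\ge0,\quad\sigma>3.\tag{4}$$

Put $K=\varepsilon/2T$, $\lambda=h/T$ and $V(z)=c\,z^{1-\sigma}/T$. The step distribution $q(j)=\tanh(K/2)e^{-K|j|}$ has cumulant generating function and variance

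$$\Lambda(p)=\ln\frac{\cosh K-1}{\cosh K-\cosh p},\qquad s^2=\frac1{\cosh K-1},\tag{5}$$

with $\Lambda=\infty$ for $|p|\ge K$. One has $\Lambda''\ge s^2$, and $\Sigma=T/s^2$ is the interface stiffness. Constants $C$ never depend on $\lambda$ or $L$, and $O_\lambda(1)$ denotes terms bounded in $L$.

Let $\mathcal Z_L$ be the sum over interfaces of $\prod_x q(\nabla Z_x)e^{-V(z_x)-\lambda z_x}$. The free energy $F(\lambda)=-\lim L^{-1}\overline{\ln\mathcal Z_L}$ exists by subadditivity, and is nonnegative and concave. The coverage $\theta$ is any limit point of $L^{-1}\sum_x\overline{\langle z_x\rangle}$, where brackets denote thermal averages. It lies between the one-sided derivatives of $F$, so for $R>1$

$$\frac{F(R\lambda)-F(\lambda)}{(R-1)\lambda}\le\theta\le\frac{F(\lambda)}\lambda.\tag{6}$$

If concave functions converge to a differentiable limit, their derivatives converge locally uniformly. Power-law asymptotics of $F$ may therefore be differentiated.

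Let $F_0$ be the free energy for $S\equiv0$, and define

$$G(\lambda)=\overline{\max_{x\in\mathbb Z}\,[\lambda S_x-\Lambda(\lambda x)]},\tag{7}$$

with $F_0(0)=G(0)=0$. Thus $G/\lambda$ is the mean height at which the Wulff profile $\Lambda(\lambda x)/\lambda$ comes to rest when lowered onto the boundary. Since $G\le\lambda\overline{X_{K/\lambda}}$, it vanishes as $\lambda\to0$.

We shall prove the following four statements. All asymptotics refer to $h\to0$.

**(A)** *For every substrate,*

$$\max_{0\le t\le\lambda}\,[G(t)+F_0(\lambda-t)]\ \le\ F(\lambda)\ \le\ G(\lambda)+(1+o(1))F_0(\lambda).\tag{8}$$

*Here, with $-a_1=-2.338\ldots$ the first zero of the Airy function,*

$$F_0\sim A\lambda^{2/3},\qquad A=a_1(s^2/2)^{1/3}.\tag{9}$$

**(B)** *For a regular substrate, $\theta\asymp h^{-\psi}$ with $\psi=\psi_{\rm KI}$. If $\zeta\ge1/2$, assume also a scaling limit $Y$, and put*

$$\kappa=\overline{\sup_t\,(Y_t-t^2/2)}\in(0,\infty).\tag{10}$$

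*If $\zeta=1/2$, assume further that $\overline{X_L^4}\le CL^2$. Then*

$$\theta\sim\tfrac23\,a_1\,(T^2/2\Sigma h)^{1/3}\qquad(\zeta<1/2),\tag{11a}$$

$$\theta\sim\tfrac23\,\Phi\,(T/h)^{1/3}\qquad(\zeta=1/2),\tag{11b}$$

$$\theta\sim(1-\psi)\,\kappa\,(\Sigma/h)^{\psi}\qquad(\zeta>1/2).\tag{11c}$$

*The constant $\Phi$ depends only on $s$ and on the law of $Y$. With $A_G=\kappa s^{-2/3}$, it obeys $(A^3+A_G^3)^{1/3}\le\Phi\le A+A_G$.*

**(C)** *For a regular substrate with $\zeta>1/2$, put $\omega=(2\zeta-1)/(2-\zeta)$. Then*

$$C^{-1}\lambda^{\omega}\ln(1/\lambda)\le F/G-1\le C\lambda^{2\omega/3}.\tag{12}$$

*The interface is frozen on the meniscus $u$ defined below, in the sense that*

$$\limsup_{L\to\infty}\frac1L\sum_x\overline{\langle|Z_x-u_x|\rangle}\le C\lambda^{\omega/3}\,\theta.\tag{13}$$

**(D)** *If only (3) is assumed, and $\theta=h^{-\psi+o(1)}$, then*

$$\psi_{\rm KI}\le\psi\le\max\Big\{\frac1{3-2\zeta},\ \zeta\Big\}.\tag{14}$$

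*For each $\zeta$, every value in this interval occurs.*

### The meniscus

Let $I$ be the Legendre transform of $\Lambda$. The meniscus $u$ is the real profile that attains

$$E_L=\min\Big\{\sum_{x=0}^{L-1}[I(\nabla u_x)+\lambda(u_x-S_x)]:\ u\ge S,\ u_0=S_0,\ u_L=S_L\Big\}.\tag{15}$$

Put $p_x=I'(\nabla u_x)$ and, for $0<x<L$, $\mu_x=\lambda+p_{x-1}-p_x$. The conditions for a minimum are $\mu_x\ge0$ and $\mu_x(u_x-S_x)=0$.

Between two contacts the slope of $u$ increases, starting at or above a step of $S$ and ending at or below one. Hence $|\nabla u|\le D$ and $|p_x|\le I'(D)<K$. Also $\sum\mu_x\le\lambda L+2K$.

For any $f$ vanishing at both ends, summation by parts gives

$$\lambda\sum f_x=\sum\mu_xf_x-\sum p_x\nabla f_x.\tag{16}$$

Taking $f=u-S$ we obtain

$$E_L=J(p)=\max_{\nabla p'\le\lambda}J(p'),\qquad J(p')=\sum_{x=0}^{L-1}[p'_x\nabla S_x-\Lambda(p'_x)].\tag{17}$$

The maximality follows from $I(\nabla u)\ge p'\nabla u-\Lambda(p')$ and $\lambda\sum(u-S)\ge-\sum p'\nabla(u-S)$.

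We now tilt the steps along the optimal profile, a standard device also used in Ref. [7]. Under $\mathbf P$, let the $\nabla Z_x$ be independent with laws $q_{p_x}$, where $q_p(j)=q(j)e^{pj-\Lambda(p)}$. Then $\phi=Z-1-u$ is a centred walk started at 0. Eq. (16) with $f=z-1$ gives

$$\mathcal Z_L=e^{-\lambda L-E_L}\mathcal R_L,\qquad \mathcal R_L=\mathbf E\big[e^{-\sum\mu_x\phi_x-\sum V(z_x)};\ z\ge1,\ \phi_L=0\big].\tag{18}$$

On this event $\mu_x\phi_x=\mu_x(z_x-1)\ge0$, so $\mathcal R_L\le1$.

### Energy of the meniscus

Integer sequences $k_x$ with $\nabla k\le1$ and $|k|<K/\lambda$ correspond to nondecreasing maps $\tau:\mathbb Z\to\mathbb Z$ with $|\tau(y)-y|<K/\lambda$, through

$$\tau(y)\le x\iff y\le x-k_x.$$

This relation has two consequences. First, $k_x$ is the signed number of arrows $y\to\tau(y)$ crossing the bond $(x,x+1)$. Second, $k_x\ge j$ holds exactly when $\tau(y)-y\ge j$ at $y=x-j+1$. So $k_x$ and $\tau(y)-y$ take each value equally often, up to boundary terms. It follows that

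$$J(\lambda k)=\sum_{y=0}^{L-1}\big[\lambda(S_{\tau(y)}-S_y)-\Lambda\big(\lambda(\tau(y)-y)\big)\big]+O_\lambda(1).\tag{19}$$

All terms can be maximized simultaneously. Indeed, if maximizers satisfied $\tau(y)>\tau(y')$ with $y<y'$, exchanging them would increase the sum, by strict convexity of $\Lambda$. Each maximized term has average $G$.

Conversely, round $p/\lambda$ towards zero and extend it by constants outside $[0,L)$. This gives an allowed $k$ with $J(\lambda k)\ge J(p)-D\lambda L$. Therefore

$$LG-O_\lambda(1)\le\overline{E_L}\le L(G+D\lambda)+O_\lambda(1).\tag{20}$$

Finally, $I(\nabla u_x)=\int_0^{p_x}r\Lambda''(r)\,dr\ge s^2p_x^2/2$, so for large $L$

$$\sum_x\overline{p_x^2}\le CL(G+\lambda).\tag{21}$$

## 3. Flat Substrate and Comparison with Rough Ones

### The flat case

Let $Q$ be convolution with $q$ on $\ell^2(\mathbb Z)$. Let $W$ be multiplication by $\sqrt w$, where $w(z)=e^{-V(z)-\lambda z}$ for $z\ge1$ and $w=0$ otherwise. The transfer matrix $WQW$ is compact and symmetric, with positive entries on $z\ge1$. By the Perron–Frobenius theorem, $e^{-F_0}=\|WQW\|=\|WQ^{1/2}\|^2$.

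The Fourier symbol of $Q$ is $\hat q(k)=[1+s^2(1-\cos k)]^{-1}$. Hence

$$e^{F_0}-1=\inf_f\frac{\|f\|^2+\frac{s^2}2\|\nabla f\|^2}{\|Wf\|^2}-1\ \ge\inf_{\|f\|=1}\Big[\frac{s^2}2\|\nabla f\|^2+\sum_z(1-w)f^2\Big].\tag{22}$$

Take a sequence of $f$'s for which the bracket is $O(\lambda^{2/3})$, rescale $z=\lambda^{-1/3}y$ preserving the norm, and interpolate linearly. The resulting functions are bounded in $H^1$, and the potential term prevents their mass from escaping. Any limit has norm one and vanishes for $y\le0$.

By lower semicontinuity, $\liminf\lambda^{-2/3}F_0$ is at least the lowest Dirichlet eigenvalue of $-\frac{s^2}2\partial_y^2+y$ on $y>0$. This eigenvalue is $A$, in agreement with Refs. [5,6].

### Lower bound

From eq. (5),

$$\operatorname{Re}\frac1{\hat q_p(k)}=1+\frac{\cosh p\,(1-\cos k)}{\cosh K-\cosh p}\ge\frac1{\hat q(k)},\qquad\text{so}\quad|\hat q_p|\le\hat q.\tag{23}$$

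Split the field as $t+(\lambda-t)$, with $0<t<\lambda$. Perform the tilt leading to (18) with the meniscus of the field $t$, and discard the terms in $\mu$. This gives

$$\mathcal Z_L\le e^{-E_L(t)}\prod_{x=0}^{L-1}\|WQ_xW\|.$$

Here $W$ refers to the field $\lambda-t$, and $Q_x$ has entries $q_{p_x}(z'-z+\nabla S_x)$.

The shift by $\nabla S_x$ only changes the phase of the symbol. By (23), $Q_x=Q^{1/2}O_xQ^{1/2}$ with $\|O_x\|\le1$. Each norm in the product is thus at most $e^{-F_0(\lambda-t)}$, and (20) gives the left side of (8). For $t=0$ one takes $p=0$, and for $t=\lambda$ one uses $\mathcal R_L\le1$.

### Upper bound

Put $N=\lfloor\lambda^{-2/3}\rfloor$ and $\ell=\sqrt N$. We need a confinement estimate. Fix an open interval $\Delta$ and compact intervals $\Delta_1,\Delta_2\subset\Delta$ of positive length. Started anywhere in $\ell\Delta_1$, the walk $\phi$ stays in $\ell\Delta$ for $N$ steps and ends in $\ell\Delta_2$ with probability bounded away from zero. This is uniform in large $N$ and in the tilts $|p_x|\le I'(D)$.

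To see this, note that the step variances lie in $[s^2,C]$ and that a small exponential moment is uniformly bounded. By the invariance principle for triangular arrays, any sequence of such walks has a subsequence converging to a Brownian motion with a bi-Lipschitz time change. For the limit the event has positive probability.

Let $\nu$ be a probability measure carried by the event in (18), and let $\mathrm{Ent}(\nu)$ be its relative entropy with respect to $\mathbf P$. Jensen's inequality gives

$$-\ln\mathcal R_L\le \mathrm{Ent}(\nu)+\sum\mu_x\,\nu(\phi_x)+\sum\nu\big(V(z_x)\big).\tag{24}$$

The contact forces $\mu_x$ are very irregular. We therefore choose a $\nu$ whose mean height can be bounded independently of them.

Fix $\eta>0$, and let $B$ be a Brownian motion of variance $s^2$ started at 0. Consider the weight

$$\Psi=e^{-\int_0^MB_t\,dt}\,\mathbf 1\{B>-\eta\text{ on }[0,M],\ |B_M|<\eta\}.$$

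By the Feynman–Kac formula, $-M^{-1}\ln\mathbb E\Psi\to A-\eta$. We take an integer $M$ so large that $\mathbb E\Psi\ge e^{-AM}$. Let $f(t)=\mathbb E[B_t\Psi]/\mathbb E\Psi\ge-\eta$ on $[0,M]$, and let $f=0$ on $(M,M+1]$.

Divide $[0,L]$ into cells of length $(M+1)N$, with a uniformly random offset. Call a cell good if the sum of $p_x^2$ over it is at most $\delta N$, where $\delta=(G+\lambda)^{1/2}\to0$. By (21), the mean fraction of bad cells is at most $CM\delta$. Since $|\Lambda''(p_x)-s^2|\le Cp_x^2$, the rescaled increments of $\phi$ converge to those of $B$, uniformly over good cells.

Under $\nu$, every cell is entered with $\phi/\ell\in[3\eta,4\eta]$. The path is built from two kinds of stretch.

* A *long* stretch has $MN$ steps. Its increments are independent of the past, with density proportional to the lattice version of $\Psi$.
* A *short* stretch has $N$ steps and starts in $[2\eta,5\eta]\ell$. The walk is conditioned to stay in $(\eta,6\eta)\ell$ and to end in $[3\eta,4\eta]\ell$.

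A good cell consists of a long stretch followed by a short one, and a bad cell of $M+1$ short ones. In the two end cells we prescribe the path, keeping $\phi\ge0$, at a cost $O_\lambda(1)$.

By confinement, a short stretch has entropy at most a constant $C_\eta$. A long one has entropy $\nu(\ln\Psi)-\ln\mathbf E\Psi\le AM-\int_0^M f+o(1)$. The averages converge here because $\Psi$ is bounded and almost surely continuous, and the maximum of the rescaled walk is bounded in $L^2$.

Away from the ends $z_x\ge\eta\ell$, so $V(z_x)=o(1/N)$, as $\sigma>3$. In good and bad cells alike, for small $\lambda$,

$$\nu(\phi_x)\le\ell\,[f(t_x)+8\eta],\tag{25}$$

where $t_x$ is the rescaled position of $x$ in its cell.

The $\mu_x$ are nonnegative and do not depend on the offset. After averaging over the offset, the second term of (24) is thus at most

$$(\lambda L+2K)\,\ell\,\Big[\frac1{M+1}\int_0^Mf+8\eta+o(1)\Big]+O_\lambda(1).$$

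Since $\lambda\ell N\to1$, this integral cancels the one in the entropy. We are left with

$$\limsup_{L\to\infty}\Big(-\frac1L\overline{\ln\mathcal R_L}\Big)\le\frac1N\Big[A+8\eta+\frac{C_\eta}M+o(1)\Big].\tag{26}$$

Let $\lambda\to0$, then $M\to\infty$, then $\eta\to0$. With (18) and (20) this gives $F\le G+(A+o(1))\lambda^{2/3}$. The case $S\equiv0$ completes the proof of (9), and (A) follows.

## 4. Adsorption Isotherms of Self-Affine Substrates

### Exponents and low roughness

Define $\Gamma(a)=\overline{\max_x(S_x-ax^2/2)}$. The maximizer satisfies $|x|\le2D/a$. We have $\Lambda(p)\ge s^2p^2/2$ everywhere and $\Lambda(p)\le Cp^2/2$ for $|p|\le K/2$. For large $C$, therefore,

$$\lambda\Gamma(C\lambda)\le G(\lambda)\le\lambda\Gamma(s^2\lambda).\tag{27}$$

Put $\xi=a^{-1/(2-\zeta)}$. Since $S_x$ is centred, $\Gamma(a)\ge\frac12\overline{|S_x|}-ax^2/2$. Choosing for $x$ a small multiple of $\xi$, eq. (3) alone gives $\Gamma(a)\ge\xi^\zeta/C$.

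For a regular substrate, the sites $|x|>R\xi$ contribute at most

$$\sum_{L=2^kR\xi,\ k\ge0}\overline{(X_{2L}-aL^2/2)_+}\le\sum_L\frac{\overline{X_{2L}^2}}{2aL^2}\le CR^{2\zeta-2}\xi^\zeta.\tag{28}$$

The other sites contribute at most $\overline{X_{R\xi}}$. Hence $G\asymp\lambda^{1-\zeta/(2-\zeta)}$, and (8) gives $F\asymp\lambda^{1-\psi_{\rm KI}}$. Eq. (6) with a large fixed $R$ yields $\theta\asymp h^{-\psi_{\rm KI}}$. For $\zeta<1/2$ we have $G=o(F_0)$, so $F\sim F_0$, which proves (11a).

Suppose now that there is a scaling limit. Fix $a>0$, set $s^2\lambda=a\xi^{\zeta-2}$ and let $\xi\to\infty$. The function $\Lambda(\lambda\xi t)/\lambda\xi^\zeta$ is at least $at^2/2$, and tends to it locally uniformly. Regularity gives uniform integrability for $|t|\le R$, and (28) controls the rest. Thus

$$s^2\xi^{2-2\zeta}\,G(\lambda)\to g(a)=a\,\overline{\sup_t(Y_t-at^2/2)}.\tag{29}$$

Self-similarity of $Y$ gives $g(a)=\kappa a^{1-\zeta/(2-\zeta)}$. The estimates above show that $0<\kappa<\infty$.

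### The marginal case

For $\zeta=1/2$, eq. (29) reads $G\sim A_G\lambda^{2/3}$. The maximum of $A_Gt^{2/3}+A(1-t)^{2/3}$ on $[0,1]$ is $(A^3+A_G^3)^{1/3}$, so (8) gives the bounds on $\Phi$. It remains to show that $NF$ converges.

Measure abscissae in units of $N$ and heights in units of $\ell$. Let $\rho_j$ be the oscillation of $Y$ on $[j-2,j+2]$, so that $\overline{\rho_j^4}\le C$. The *window* at $t$ is the interval $\max_{|t'-t|\le1}Y_{t'}+[1,3]$.

Give a Brownian path the weight $e^{-\int(B-Y)}$ if $B>Y$, and zero otherwise. On $[0,M]$, let $\Xi^+$ be the supremum of the expected weight over all starting heights. Let $\Xi^-$ be the infimum, over starting heights in the window at 0, of the expected weight of paths ending in the interior of the window at $M$. The lattice analogues $\Xi^\pm_\lambda$, which include $V$, bound $\mathcal Z_L$ block by block:

$$-\overline{\ln\Xi_\lambda^+}\le MNF\le-\overline{\ln\Xi_\lambda^-}.\tag{30}$$

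Take two windows near $j$, at a distance between $1/2$ and 1. The segment joining their centres lies at least 2 above $Y$, and its lattice slope is at most $D$. Tilt the steps to that slope and confine the path within $3/2$ of the segment. This shows that the passage between the windows has weight at least $e^{-C(1+\rho_j^2)}$. Both on the lattice and in the limit, therefore,

$$-\ln\Xi^+\le-\ln\Xi^-\le C\Omega,\qquad\Omega=\sum_{j=0}^M(1+\rho_j^2).$$

In particular, the logarithms in (30) are uniformly integrable.

Couple the rescaled substrates so that they converge almost surely. Donsker's theorem gives $\liminf\Xi^-_\lambda\ge\Xi^-$, because the constraints are open and $V$ disappears at positive distance from $Y$. It also gives $\limsup\Xi^+_\lambda\le\Xi^+$. For the latter, very high starting points have negligible weight, and a small upward shift shows that allowing $B\ge Y$ does not change $\Xi^+$.

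All limit points of $MNF$ thus lie between $-\overline{\ln\Xi^+}$ and $-\overline{\ln\Xi^-}$. We now show that these differ by $o(M)$.

Let $M'=M^{2/3}$ and $y_t=B_t-Y_t$, and choose a starting height with expected weight at least $\Xi^+/2$. For large $C$, paths with $\int y>C\Omega$ carry less than half of this weight. For each remaining path, the four heights $y_t,y_{t+1},y_{M-t-1},y_{M-t}$ are at most $R=8C\Omega/M'$ for at least half of the $t\in[1,M'+1]$. By Fubini's theorem, for some such $t$ these paths have weight at least $\Xi^+/8$.

Discard the weights outside $[t,M-t]$, fix the best starting height at $t$, and restrict the final height to the best of at most $R+1$ unit intervals. A weight $\Xi^+/[C(R+1)]$ is left.

Add to these paths a nonnegative function that is linear on the first and last unit intervals and zero in between. Choose it to carry the starting point to any given point of the window at $t$ raised by $R$, and the final interval into the raised window at $M-t$. Its size is at most $R+\rho_*+3$, where $\rho_*=\max_j\rho_j$. The increments of $B$ over those two intervals are at most $R+\rho_*$. By the Cameron–Martin formula, the loss of weight is at most a factor $e^{C(1+R^2+\rho_*^2)}$.

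Finally, join the raised windows to the windows at 0 and $M$ by the passages described above. The extra climb costs a factor of the same form. Averaging over disorder,

$$\overline{\ln\Xi^+}-\overline{\ln\Xi^-}\le C\big(M'+\overline{R^2}+\overline{\rho_*^2}\big)\le C\big(M'+M^2/M'^2+M^{1/2}\big)\le CM^{2/3}.$$

Hence $NF\to\Phi=-\lim M^{-1}\overline{\ln\Xi^+}$, which proves (11b).

For a simple random walk boundary $Y$ is Brownian motion, and $\kappa=0.99619\ldots$ is known [12]. In general, the ratio of the two bounds on $\Phi$ tends to 1 both as $T\to0$ and as $T\to\infty$.

### High roughness

For $\zeta>1/2$ we have $F_0=o(G)$, so $F\sim G$. Differentiating (29) proves (11c) and completes (B).

For the Mandelbrot profiles, (29) holds along $\xi=n^k$. The limit $g$ is concave, because $F$ is, while $g(a)/a$ is convex by its definition. Together these facts force $g$ to be continuously differentiable. Eq. (11c) is then replaced by

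$$\theta\sim g'(h/\Sigma),\tag{31}$$

where $a^\psi g'(a)$ is positive and periodic in $\ln a$, with period $(2-\zeta)\ln n$.

We turn to (C). The upper bound in (12) follows from (8), since $\psi-1/3=2\omega/3$.

For the lower bound put $\xi=\lambda^{-1/(2-\zeta)}$, so that $G\asymp(\lambda\xi)^2$, and let $r=\lceil R\xi\rceil$. Divide $[0,L]$ into cells of length $2r$ with a random offset. The sum of $\mu_x$ over the second half $(x_0,x_0+r]$ of a cell is $\lambda r+p_{x_0}-p_{x_0+r}$. For a large fixed $R$, eq. (21) and Chebyshev's inequality show that this exceeds $\lambda r/2$ in at least half of the cells, on average.

In $\mathcal R_L$ keep only the factors $e^{-\sum\mu_x(z_x-1)}\mathbf 1\{z\ge1\}$ of these half cells. By convexity, each is bounded by a convex combination of the functions $e^{-\lambda r(z_x-1)/2}\mathbf 1\{z_x\ge1\}$. Given the path up to the start of the cell, $z_x$ takes any one value with probability at most $\frac1{2\pi}\int\hat q^{\,r}\le Cr^{-1/2}$, by (23).

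Each retained factor therefore has conditional mean at most $C/(\lambda r^{3/2})\le C\xi^{1/2-\zeta}$. Consequently $F-G\ge(\ln\xi)/(C\xi)$. Dividing by $G$ gives the lower bound in (12).

To prove (13), let $\mathrm{Ent}$ be the relative entropy of the Gibbs measure with respect to $\mathbf P$. For this measure (24) is an equality with nonnegative terms. By (26), both $\overline{\mathrm{Ent}}$ and $\sum\overline{\mu_x\langle\phi_x\rangle}$ are at most $CL\lambda^{2/3}$.

Put $\gamma_x=(\phi_x^2+\ell^2)^{1/2}-\ell$, so that $|\phi|-\ell\le\gamma\le|\phi|$. Since $\phi_x\ge0$ wherever $\mu_x>0$, eq. (16) gives

$$\lambda\sum\gamma_x\le\sum\mu_x\phi_x-\sum p_x\nabla\gamma_x.$$

Under $\mathbf P$ we have $|\nabla\gamma_x|\le|\nabla\phi_x|$, and the conditional mean of $\nabla\gamma_x$ is at most $C/\ell$ in modulus. For small $t>0$ this gives

$$\ln\mathbf E\,e^{-t\sum p_x\nabla\gamma_x}\le C\sum_x(\ell^{-2}+t^2p_x^2).$$

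The entropy inequality and (21) then yield

$$-\sum\overline{p_x\langle\nabla\gamma_x\rangle}\le CL\,(\lambda^{2/3}/t+tG).$$

Choose $t=\lambda^{1/3}G^{-1/2}$, which tends to zero. The mean of $|\phi|$ is then at most $C\lambda^{-2/3}G^{1/2}\asymp\lambda^{\omega/3}\theta$, which is (13).

### Rare peaks

We now drop regularity. The lower bound on $\Gamma$ used only (3), so $F\ge\lambda^{1-\psi_{\rm KI}}/C$ still holds. Since $F=\int_0^\lambda\theta$, the left side of (14) follows.

By (2) and (3), the inequality

$$\overline{(X_L-H)_+}\le CLH^{1-\alpha}\qquad(H\ge D)\tag{32}$$

holds with $\alpha=2-\zeta$. For any $\alpha>1$, it implies

$$\Gamma(a)\le Ca^{-\beta(\alpha)}\ln(1/a),\qquad\beta(\alpha)=\max\Big\{\frac1{2\alpha-1},\,2-\alpha\Big\}.\tag{33}$$

Indeed, with $H=a^{-1/(2\alpha-1)}$, a dyadic decomposition gives

$$\Gamma(a)\le H+C\sum_{L=2^k\le2D/a}L\,(H+aL^2)^{1-\alpha}.$$

Terms with $L\le H^\alpha$ are at most $H$. The others are at most $a^{1-\alpha}L^{3-2\alpha}$, which varies monotonically between $H$ and $Ca^{\alpha-2}$. This proves (33). With (6), (8) and (27), it gives the right side of (14).

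To realize the whole interval, fix $\alpha\ge2-\zeta$. Take independent integers $b_y\ge0$ with $\Pr(b_y\ge j)=(1+j)^{-\alpha}$, and form the landscape of triangular peaks

$$U_x=\max_y\,(b_y-|x-y|).$$

It is stationary, with steps at most 1. A union bound gives $\Pr(\max_{|x|\le L}U_x\ge j)\le C(Lj^{-\alpha}+j^{1-\alpha})$. Since $|U_x-U_0|\le\min\{|x|,\max(U_0,U_x)\}$, the profile $U-U_0$ satisfies (32), and $\overline{|U_x-U_0|}\le C|x|^\zeta$.

The event $U_0=0$, that is $b_y\le|y|$ for all $y$, has positive probability, and conditioning on it leaves the $b_y$ independent. If $L\ge4H$, each $y\in[L/2,L]$ then has $b_y\ge H$ with probability at least $H^{-\alpha}/C$. Taking $L=(H/a)^{1/2}$, we find for $1\le H\le1/(16a)$

$$\Gamma_U(a)\ge C^{-1}H\min\{1,\ a^{-1/2}H^{1/2-\alpha}\}.$$

The choices $H\asymp a^{-1/(2\alpha-1)}$ and $H\asymp1/a$ give $\Gamma_U\ge a^{-\beta(\alpha)}/C$.

Add $U-U_0$ to an independent regular substrate $S$ of exponent $\zeta$. Both are centred. By Jensen's inequality and the triangle inequality, the sum satisfies (3), and its function $\Gamma$ obeys

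$$\max\{\Gamma_S(a),\Gamma_U(a)\}\le\Gamma(a)\le\Gamma_S(a/2)+\Gamma_U(a/2).$$

Thus $F=\lambda^{1-\psi+o(1)}$ with $\psi=\max\{\psi_{\rm KI},\beta(\alpha)\}$. Eq. (6), with $R$ an arbitrarily small power of $1/\lambda$, gives $\theta=h^{-\psi+o(1)}$. As $\alpha$ increases from $2-\zeta$, $\beta(\alpha)$ decreases continuously from the right side of (14) to zero. This proves (D).

## 5. Concluding Remarks

Eq. (8) reduces complete wetting of a rough boundary to the flat problem and to the single geometrical average (7). It fixes the free energy within a factor $2+o(1)$ in general, and asymptotically exactly whenever one of the two contributions dominates. For the substrates of Giugliarelli and Stella it proves the exponents they estimated numerically. Eq. (13) gives a precise meaning to their zero temperature fixed point, although $T$ still enters the amplitude through the stiffness.

For $\zeta=3/4$, the relative thermal correction to the integrated isotherm lies between the orders $h^{2/5}\ln(1/h)$ and $h^{4/15}$. This agrees qualitatively with the slow crossover they reported, but it is not a quantitative account of their data.

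Statement (D) limits the use of adsorption as a probe of roughness. Boundaries with $\zeta=1/4$ can have any $\psi$ between $1/3$ and $2/5$, and boundaries with $\zeta=3/4$ any $\psi$ between $3/5$ and $3/4$. Inferring $\zeta$ from an isotherm therefore requires information on the rare high peaks.

We have not found $\Phi$ in closed form, closed the gap in (12), or decided whether the periodic amplitude in (31) is nonconstant. The identity (19) is specific to a one-dimensional interface, so the case $d=3$ needs a different argument.
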